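\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\makeatletter \@addtoreset{equation}{section} \makeatother

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\K{\mathcal{K}}
\def\M{\mathcal{M}}
\def\Sc{\mathcal{S}}
\def\sign{\mathop{\rm sign}\nolimits}
\def\Tr{\mathop{\rm Tr}\nolimits}

\begin{document}

\title{A Short Proof of Bulk Universality for Orthogonal Ensembles of
Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Shcherbina's theorem on bulk universality for
orthogonal invariant matrix models with an even real analytic potential and a
one interval spectrum. An integration by parts bounds the inverse of the matrix
in the Tracy--Widom formula, without computing any of its entries. A compactness
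argument in the Paley--Wiener space then turns the sine kernel limit for the
unitary ensemble into locally uniform convergence of the matrix kernel.
Pointwise asymptotics of orthogonal polynomials and expansions of partition
functions are not needed.
\end{abstract}

\section{Introduction and main result}\label{sec:1}

We study random $n\times n$ matrices, real symmetric for $\beta=1$ and Hermitian
for $\beta=2$, whose law is proportional to
$\exp\{-\frac{n\beta}{2}\Tr V(M)\}\,dM$. The potential $V:\R\to\R_+$ is locally
H\"older continuous, and for some $\eta>0$
\begin{equation}\label{condV}
V(\lambda)\ge 2(1+\eta)\log(1+|\lambda|).
\end{equation}
The eigenvalues have the joint density
\[
p_{n,\beta}(\lambda_1,\dots,\lambda_n)=Q_{n,\beta}^{-1}
\prod_{i}e^{-n\beta V(\lambda_i)/2}\prod_{j<k}|\lambda_j-\lambda_k|^\beta ,
\]
and $p^{(n)}_{l,\beta}$ denotes its marginal in the first $l$ variables. The
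normalized counting measure of the eigenvalues converges to a nonrandom limit
\cite{BPS,Jo}. We write $\sigma$ for its support and $\rho$ for its density.
Bulk universality means that near a point $\lambda_0$ with $\rho(\lambda_0)>0$,
in the variable $s$ defined by
\[
\lambda(s)=\lambda_0+s/\tau_n,\qquad \tau_n=n\rho(\lambda_0),
\]
the normalized marginals have limits that depend on neither $V$ nor $\lambda_0$.

Let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L_2(\R)$, and let $H_k$ be the
space of functions $pe^{-nV/2}$, where $p$ is a real polynomial of degree less
than $k$. Orthonormalizing $\lambda^le^{-nV/2}$, $l=0,1,\dots$, gives functions
$\psi_l\in H_{l+1}$ with positive leading coefficients. By (\ref{condV}) they
exist for all $l\le n+o(n)$. For $\beta=2$ the marginals are determinants built
from the reproducing kernel of $H_n$,
\[
K_{n,2}(\lambda,\mu)=\sum_{l<n}\psi_l(\lambda)\psi_l(\mu).
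\]

For $\beta=1$ and even $n$, the corresponding formula is due to Tracy and Widom
\cite{TW}. Put $\epsilon(\lambda)=\frac12\sign\lambda$ and
$\epsilon f=\epsilon*f$. The skew symmetric matrix
\begin{equation}\label{M}
\M=\{M_{jl}\}_{j,l=0}^{n-1},\qquad M_{jl}=n(\psi_j,\epsilon\psi_l),
\end{equation}
is invertible. Define
\begin{equation}\label{S}
S_n(\lambda,\mu)=-n\sum_{i,j<n}\psi_i(\lambda)(\M^{-1})_{ij}\,\epsilon\psi_j(\mu),
\quad
IS_n(\lambda,\mu)=-n\sum_{i,j<n}\epsilon\psi_i(\lambda)(\M^{-1})_{ij}\,
\epsilon\psi_j(\mu),
\end{equation}
\begin{equation}\label{K1}
K_{n,1}(\lambda,\mu)=\begin{pmatrix}
S_n(\lambda,\mu)&-\partial_\mu S_n(\lambda,\mu)\\
IS_n(\lambda,\mu)-\epsilon(\lambda-\mu)&S_n(\mu,\lambda)\end{pmatrix}.
\end{equation}
Then
\begin{equation}\label{cor}
\frac{n!}{(n-l)!}\,p^{(n)}_{l,1}(\lambda_1,\dots,\lambda_l)
={\rm Qdet}\,\{K_{n,1}(\lambda_i,\lambda_j)\}_{i,j=1}^l .
\end{equation}
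Here ${\rm Qdet}\{A_{ij}\}$ is the signed sum over permutations in which a cycle
$(i_1\dots i_r)$ contributes the factor
$\frac12\Tr A_{i_1i_2}\cdots A_{i_ri_1}$.

The obstacle in using (\ref{S}) is the inverse matrix. It was overcome for
quartic potentials by Stojanovic \cite{St}, and for asymptotically monomial ones
by Deift and Gioev \cite{DG}. Shcherbina \cite{S09} proved the theorem below.
Her proof finds the entries of $\M$ near its lower right corner, inverts that
corner, and estimates the resulting terms of $S_n-K_{n,2}$ by
Plancherel--Rotach asymptotics. A second method, for polynomial $V$ and
including several intervals, was developed in \cite{KS,S11}. It combines those
asymptotics with Widom's formula \cite{Wi} and with expansions of the partition
functions for $\beta=1,2,4$. There are also methods for general $\beta$, based
on Dyson Brownian motion \cite{BEY}, changes of variables \cite{S14,BFG}, loop
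equations \cite{BH} and Gibbs measures \cite{CL}. They give weak convergence of
local statistics and do not treat the kernel (\ref{K1}).

Our assumptions are those of \cite{S09}.
\begin{description}
\item[C1.] \textit{$V$ is even, obeys (\ref{condV}), and is analytic in a
rectangle $|\Re z|\le 2+d_1$, $|\Im z|\le d_2$ with $d_1,d_2>0$.}
\item[C2.] \textit{$\sigma=[-2,2]$.}
\item[C3.] \textit{$\rho>0$ on $(-2,2)$, and $\rho$ vanishes like a square root
at $\pm2$.}
\item[C4.] \textit{The set of maximum points of
$u(\lambda)=2\int\log|\lambda-\mu|\rho(\mu)d\mu-V(\lambda)$ is $\sigma$.}
\end{description}
Besides (\ref{cor}), we quote three facts about the \emph{unitary} ensemble.
They hold under C1--C4, and all three are also inputs of \cite{S09}.
\begin{description}
\item[F1] (see \cite{APS}). On $\sigma$ we have
$\rho(\lambda)=\frac1{2\pi}P(\lambda)\sqrt{4-\lambda^2}$, where
\begin{equation}\label{P}
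P(z)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{V'(z)-V'(2\cos y)}{z-2\cos y}\,dy .
\end{equation}
Thus $P$ is analytic in the rectangle, and $P>0$ on $\sigma$ by C3.
\item[F2] (see \cite{APS}). The coefficients of the recurrence
$\lambda\psi_k=J_k\psi_{k+1}+J_{k-1}\psi_{k-1}$ satisfy $J_k\to1$ as
$n\to\infty$, uniformly in $|k-n|\le2\log^2n$. (Much more is proved in
\cite{APS}, but we need no rate.)
\item[F3] (see \cite{PS97,PS08,LL}). For $\lambda_0\in(-2,2)$, locally uniformly
in $(s,t)\in\R^2$,
\[
\K_n(s,t):=\tau_n^{-1}K_{n,2}(\lambda(s),\lambda(t))\to\K(s-t),\qquad
\K(t)=\frac{\sin\pi t}{\pi t}.
\]
\end{description}

As usual, we rescale (\ref{K1}) after conjugating it by
$T_n={\rm diag}(\tau_n^{1/2},\tau_n^{-1/2})$, which does not affect
(\ref{cor}). In \cite{S09} the corresponding powers of $n$ are included in the
off-diagonal entries.

\begin{theorem}\label{thm:1}
Let $V$ satisfy C1--C4 and let $\rho(\lambda_0)>0$. As $n\to\infty$ through even
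values, $\tau_n^{-1}T_n^{-1}K_{n,1}(\lambda(s),\lambda(t))T_n$ converges,
locally uniformly in $(s,t)$, to
\[
K_{\infty,1}(s,t)=\begin{pmatrix}\K(s-t)&\K'(s-t)\\
\int_0^{s-t}\K(r)dr-\epsilon(s-t)&\K(s-t)\end{pmatrix}.
\]
For each $l$, locally uniformly and hence weakly,
\[
\rho(\lambda_0)^{-l}p^{(n)}_{l,1}(\lambda(s_1),\dots,\lambda(s_l))\to
{\rm Qdet}\,\{K_{\infty,1}(s_i,s_j)\}_{i,j=1}^l .
\]
\end{theorem}
For odd $n$ the matrix $\M$ is singular and (\ref{S}) is undefined. Remark
\ref{rem:odd} shows that the marginals have the same limits in that case too.
We deduce Theorem \ref{thm:1} from the following bound, also first obtained in
\cite{S09}.

\begin{theorem}\label{thm:2}
Under C1--C4, the operator norms of $\M^{-1}$ are bounded uniformly in even $n$.
\end{theorem}

The proof has two steps. First, pairing $\epsilon f$ with $(f/P)'$ produces the
positive quantity $\int f^2/P$. This bounds $\M$ from below on a hyperplane, and
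skew symmetry extends the bound to the whole space. Second, Theorem \ref{thm:2}
makes the rescaled kernels $S_n$ precompact, and the reproducing property of
$S_n$ allows only one limit point. No formula for $S_n-K_{n,2}$ is needed.

Two ideas come from \cite{S09}: the factorization (\ref{fact}) of the symbol of
differentiation, and the use of the pairing of eigenvalues of $\M$. We prove
both here. The treatment of $IS_n$ by antisymmetry is as in \cite{DG}. The
Paley--Wiener space was used to identify scaling limits for $\beta=2$ by
Lubinsky \cite{Lu} and by Levin and Lubinsky \cite{LL}. What we add is the
direct proof of Proposition \ref{p:1} and the compactness argument for
$\beta=1$.

Section \ref{sec:2} contains the proofs of both theorems. Three lemmas used
there are proved in Section \ref{sec:3}.

\section{Proof of the main results}\label{sec:2}

Throughout, $n$ is large, and $C,c$ are positive constants independent of $n$.

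\medskip
\noindent{\it Proof of Theorem \ref{thm:2}.}
Fix $L\in(2,2+d_1)$ such that $P>0$ on $I=[-L,L]$, and put $m=[\log^2n]$,
$N=n+2m$. Let $\varphi_k\in H_{k+1}$, $k\ge0$, have positive leading
coefficients and be orthonormal \emph{on $I$}. They form a basis of $L_2(I)$.
The first lemma is the standard fact that weighted polynomials are negligible
outside $I$.

\begin{lemma}\label{l:1}
Every $f\in H_N$ satisfies
\begin{equation}\label{tail}
\max_I|f|\le Cn^{3/2}\|f\|,\qquad
|f(\lambda)|\le(2+|\lambda|)^{-cn}\|f\|\quad\hbox{for }|\lambda|\ge L .
\end{equation}
Moreover, $\|\varphi_k-\psi_k\|\le e^{-cn}$ for $k<N$.
\end{lemma}

The second lemma says that $(\varphi_k/P)'$ is close to
$\frac n2(\varphi_{k-1}-\varphi_{k+1})$ when $k$ is near $n$.

\begin{lemma}\label{l:2}
Let $B_{kj}=-n^{-1}\int_I(\varphi_k/P)'\varphi_j$. There is $\gamma>0$ such that
\begin{equation}\label{B1}
|B_{kj}|\le Ce^{-2\gamma|j-k|},\qquad k<N,\quad j\ge0 .
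\end{equation}
For each fixed integer $l$, uniformly in $|k-n|\le m$,
\begin{equation}\label{B2}
B_{k,k+l}\to\tfrac12(\delta_{l,1}-\delta_{l,-1}).
\end{equation}
\end{lemma}

For a bounded function $F$ put $\Pi F=\sum_{j<n}(F,\psi_j)\psi_j$. Our main
estimate holds for $n$ of either parity.

\begin{proposition}\label{p:1}
If $F'\in H_{n-1}$, then $\|F'\|\le Cn\|\Pi F\|$.
\end{proposition}

\noindent{\it Proof.} Let $f=F'$, normalized by $\|f\|=1$, and let
$\kappa=n\|\Pi F\|$. We must show that $\kappa\ge c$, so we may assume
$\kappa\le1$. All estimates below are uniform in $F$.

By (\ref{tail}), $\int|f|\le C$ and
$\int\psi_0\ge\int_I\psi_0^2/\max_I\psi_0\ge cn^{-3/2}$. Since $\psi_0>0$ and
$|(F,\psi_0)|\le n^{-1}$, this gives the crude bound $\sup|F|\le Cn^{1/2}$. Set
$x_j=n\int_IF\varphi_j$. Bessel's inequality and Lemma \ref{l:1} give
\begin{equation}\label{x}
\Big(\sum_{j\ge0}x_j^2\Big)^{1/2}\le Cn^{3/2},\qquad
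\Big(\sum_{j<n}x_j^2\Big)^{1/2}\le\kappa+o(1)\le2 .
\end{equation}
Integration by parts and Parseval's identity in $L_2(I)$ give
\begin{equation}\label{ibp}
\int_I\frac{f\varphi_k}{P}=\sum_{j\ge0}B_{kj}x_j+O(e^{-cn}),\qquad k<N,
\end{equation}
where the boundary term is estimated by (\ref{tail}).

We claim that
\begin{equation}\label{A}
A:=\max_{j\ge n}|x_j|e^{-\gamma(j-n)}\le C .
\end{equation}
Suppose $A>2$. Let the maximum be attained at $j=k+1$, and put
$X=|x_{k+1}|\ge A$. The first bound in (\ref{x}) forces $|k-n|\le C\log n\le m$.
The choice of $k$ and the second bound in (\ref{x}) imply
\[
|x_j|\le Xe^{\gamma|j-k|}\quad\hbox{for all }j\ge0,\qquad
|x_{k-1}|\le2+e^{-2\gamma}X .
\]
By Lemma \ref{l:2} and dominated convergence, the sum in (\ref{ibp}) is
therefore $\frac12(x_{k+1}-x_{k-1})+o(1)X$. The left side of (\ref{ibp}) is
bounded. Hence $(1-e^{-2\gamma}-o(1))X\le C$, which proves (\ref{A}).

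Now write $f=\sum_{k\le n-2}f_k\varphi_k$, so that
$\frac12\le\sum f_k^2=\int_If^2\le1$. Multiply (\ref{ibp}) by $f_k$ and sum over
$k$:
\[
c\le\int_I\frac{f^2}{P}=\sum_{k\le n-2}\ \sum_{j<n}f_kB_{kj}x_j
+\sum_{k\le n-2}\ \sum_{j\ge n}f_kB_{kj}x_j+o(1).
\]
By (\ref{B1}) the matrix $\{B_{kj}\}_{k,j<n}$ has bounded norm, so the first
double sum is at most $C\kappa+o(1)$. By (\ref{A}) the second is at most
\[
C\sum_{2\le a\le n}\ \sum_{b\ge0}|B_{n-a,n+b}|\,e^{\gamma b}.
\]
The terms here are dominated by $Ce^{-2\gamma a-\gamma b}$. Each of them tends
to zero by (\ref{B2}), because $a+b\ge2$. Thus $c\le C\kappa+o(1)$.
\hfill$\square$

\medskip
If $y\in\R^n$ and $f=\sum_{l<n}y_l\psi_l$, then $|\M y|=n\|\Pi\epsilon f\|$.
Proposition \ref{p:1} with $F=\epsilon f$ shows that $|\M y|\ge c|y|$ on the
hyperplane $y_{n-1}=0$. A real skew symmetric matrix of even order is
orthogonally equivalent to a direct sum of skew symmetric $2\times2$ blocks. So
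there is a two-dimensional subspace on which $|\M y|=\|\M^{-1}\|^{-1}|y|$. This
subspace contains a nonzero vector of the hyperplane, and hence
$\|\M^{-1}\|\le1/c$. \hfill$\square$

\medskip
\noindent{\it Proof of Theorem \ref{thm:1}.}
By (\ref{M}), (\ref{S}) and the skew symmetry of $\M$,
\begin{equation}\label{rep}
\int S_n(\lambda,\mu)f(\mu)\,d\mu=f(\lambda),\qquad f\in H_n .
\end{equation}
Differentiating (\ref{S}) and using Theorem \ref{thm:2}, we get
\begin{equation}\label{der}
\partial_\mu S_n(\lambda,\cdot)\in H_n,\qquad
\|\partial_\mu S_n(\lambda,\cdot)\|\le CnK_{n,2}(\lambda,\lambda)^{1/2}.
\end{equation}
The limit of $S_n$ will be found from these two properties and F3 alone.

Let $E_n\subset L_2(\R)$ consist of the functions $t\mapsto f(\lambda(t))$ with
$f\in H_n$. Its reproducing kernel is $\K_n$. Let $PW$ be the Paley--Wiener
space of all $g\in L_2(\R)$ whose Fourier transform
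$\widehat g(\xi)=\int g(t)e^{-i\xi t}dt$ vanishes outside $[-\pi,\pi]$. Its
elements are bounded and smooth, and its reproducing kernel is $\K(s-t)$. We use
the even test function
\begin{equation}\label{h}
h(t)=\frac{\K(t)}{1-t^2}=\K(t)+\frac{\K(t-1)+\K(t+1)}2,\qquad
\widehat h(\xi)=(1+\cos\xi)\mathbf{1}_{|\xi|\le\pi}.
\end{equation}

\begin{lemma}\label{l:3}
(i) If $g_n\in E_n$ converge weakly in $L_2(\R)$ to $g$ along a subsequence,
then $g\in PW$ and the convergence is locally uniform.

(ii) For each $a\in\R$ there are $h_n\in E_n$ that converge to $h(\cdot-a)$
locally uniformly and in $L_1(\R,(1+|t|^{1/2})dt)$.
\end{lemma}

Put $\Sc_n(s,t)=\tau_n^{-1}S_n(\lambda(s),\lambda(t))$. Take any convergent
sequence $s_n\to s$ and let $F_n=\Sc_n(s_n,\cdot)$. After rescaling,
(\ref{rep}), (\ref{der}) and F3 give
\begin{equation}\label{Fn}
\int F_ng=g(s_n)\quad(g\in E_n),\qquad F_n'\in E_n,\qquad \|F_n'\|\le C .
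\end{equation}
In particular $|F_n(t)-F_n(0)|\le C|t|^{1/2}$. Take $g=h_n$ from Lemma
\ref{l:3}(ii) with $a=0$. Then
\[
F_n(0)\int h_n=h_n(s_n)-\int(F_n-F_n(0))h_n=O(1),\qquad
\int h_n\to\widehat h(0)=2 .
\]
Hence $|F_n(t)|\le C(1+|t|^{1/2})$. By weak compactness and Lemma \ref{l:3}(i),
every subsequence has a further subsequence along which $F_n\to F$ and
$F_n'\to F'$ locally uniformly, for some $F$ with $F'\in PW$.

For arbitrary $a$, take $g=h_n$ in (\ref{Fn}) and pass to the limit:
\[
\int F(t)h(t-a)\,dt=h(s-a)=\int\K(t-s)h(t-a)\,dt .
\]
The second equality holds because $h\in PW$. Thus $G=F-\K(\cdot-s)$ satisfies
$G*h=0$. Since $G'\in PW$ is bounded and $h$ is integrable, we may differentiate
to get $G'*h=0$. But $\widehat h>0$ on $(-\pi,\pi)$, so $G'=0$. Then $G$ is
constant, and $2G=G*h=0$.

So the only limit point is $F=\K(\cdot-s)$. As $s_n\to s$ was arbitrary,
\begin{equation}\label{lim}
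\Sc_n(s,t)\to\K(s-t),\qquad-\partial_t\Sc_n(s,t)\to\K'(s-t)
\end{equation}
locally uniformly in $(s,t)$. Finally, $IS_n$ is antisymmetric and
$\partial_\lambda IS_n=S_n$. Hence
$IS_n(\lambda(s),\lambda(t))=\int_t^s\Sc_n(r,t)\,dr$, and
\[
\tau_n^{-1}T_n^{-1}K_{n,1}(\lambda(s),\lambda(t))T_n=
\begin{pmatrix}\Sc_n(s,t)&-\partial_t\Sc_n(s,t)\\
\int_t^s\Sc_n(r,t)\,dr-\epsilon(s-t)&\Sc_n(t,s)\end{pmatrix}.
\]
By (\ref{lim}) this converges locally uniformly to $K_{\infty,1}(s,t)$. The
limit of the marginals follows from (\ref{cor}), since ${\rm Qdet}$ is a
polynomial in the entries and $n!/(n-l)!\sim n^l$. \hfill$\square$

\begin{remark}\label{rem:odd}\rm
For odd $n$, formulas (\ref{K1}) and (\ref{cor}) hold with the following changes
in (\ref{S}); see \cite{Si}. Extend $\M$ to a skew symmetric matrix of order
$n+1$ by setting $M_{jn}=n\int\psi_j$ for $j<n$. This matrix is invertible. Let
the sums run over $i,j\le n$, with the symbols $\psi_n$ and $\epsilon\psi_n$
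replaced by $0$ and $1$.

Then (\ref{rep}) still holds, $IS_n$ is antisymmetric, and
$\partial_\lambda IS_n=S_n$. The identity $(\M^{-1}\M)_{in}=0$, $i<n$, shows
that $\partial_\mu S_n(\lambda,\cdot)$ belongs to
$H^0=\{f\in H_n:\int f=0\}$, a space of even dimension. Let $\mathcal{A}$ be the
compression of $n\epsilon$ to $H^0$. It is skew symmetric, and
$\|\mathcal{A}f\|=n\min_{b\in\R}\|\Pi(\epsilon f+b)\|$. Proposition \ref{p:1}
gives $\|f\|\le C\|\mathcal{A}f\|$ on $H^0\cap H_{n-1}$. The argument with
$2\times2$ blocks extends this to all of $H^0$. Apply it to
$f=\partial_\mu S_n(\lambda,\cdot)$. Since
$\Pi S_n(\lambda,\cdot)=K_{n,2}(\lambda,\cdot)$ by (\ref{rep}), we obtain
(\ref{der}). The rest of the proof of Theorem \ref{thm:1} is unchanged.
\end{remark}

\section{Auxiliary results}\label{sec:3}

\noindent{\it Proof of Lemma \ref{l:1}.}
The argument is classical; see \cite[Chapter III]{ST}. Write $f=pe^{-nV/2}$. On
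an interval $\Delta\subset I$ of length $1/n$ the weight varies by a bounded
factor. Expansion in Legendre polynomials gives
$\max_\Delta p^2\le N^2n\int_\Delta p^2$. The first bound in (\ref{tail})
follows.

Let $U(z)=\int\log|z-\mu|\rho(\mu)d\mu$ and $u_*=\max u$. The function
$\log|p|-NU$ is subharmonic off $\sigma$ and tends to $-\infty$ at infinity. On
$\sigma$ we have $2U=V+u_*$ and $V\ge0$, so there this function is at most
$\log\max_\sigma|f|-Nu_*/2$. By the maximum principle, for all real $\lambda$,
\[
\log|f(\lambda)|\le\log\max_\sigma|f|-\frac n2\big(u_*-u(\lambda)\big)
+m\big(2U(\lambda)-u_*\big).
\]
Here $U(\lambda)\le\log(2+|\lambda|)$. By C4, (\ref{condV}) and continuity,
$u_*-u(\lambda)\ge c\log(2+|\lambda|)$ for $|\lambda|\ge L$. Since $m=o(n)$,
the second bound in (\ref{tail}) follows.

Consequently, for $j<k<N$,
\[
\|\varphi_k\|=1+O(e^{-cn}),\qquad
(\varphi_k,\psi_j)=\int_{\R\setminus I}\varphi_k\psi_j=O(e^{-cn}).
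\]
As $\varphi_k\in H_{k+1}$ and $(\varphi_k,\psi_k)>0$, we get
$\|\varphi_k-\psi_k\|=O(e^{-cn})$. \hfill$\square$

\medskip
\noindent{\it Proof of Lemma \ref{l:2}.}
For $g$ analytic near $I$, put
\[
[g]_{jk}=\int_Ig\varphi_j\varphi_k,\qquad
g_l=\frac1{2\pi}\int_{-\pi}^\pi g(2\cos\theta)e^{-il\theta}d\theta .
\]
We have $|[g]_{jk}|\le\max_I|g|$, and $[g]_{jk}$ does not change if a polynomial
of degree less than $|j-k|$ is subtracted from $g$. Bernstein's theorem on
polynomial approximation of analytic functions therefore gives
\begin{equation}\label{g1}
|[g]_{jk}|\le Ce^{-c|j-k|},\qquad j,k\ge0 .
\end{equation}
Next, for fixed $r$ and $l$, uniformly in $|k-n|\le m$,
\begin{equation}\label{g2}
[g]_{k+r,k+l}\to g_{l-r}.
\end{equation}
For $g(\lambda)=\lambda$ this follows from F2 and Lemma \ref{l:1}. Taking powers
of the tridiagonal matrix $[\lambda]$ gives it for polynomials, and uniform
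approximation gives it in general.

Let $W_{kj}=-n^{-1}\int_I\varphi_k'\varphi_j$. Since
$\varphi_k'+\frac n2V'\varphi_k\in H_k$ on $I$, we have
$W_{kj}=\frac12[V']_{kj}$ for $j>k$. For $j\le k<N$, integration by parts and
(\ref{tail}) give $W_{kj}+W_{jk}=O(e^{-cn})$. So for $k<N$ and all $j$
\[
W_{kj}=\tfrac12\sign(j-k)[V']_{kj}+O(e^{-cn})\mathbf{1}_{j\le k}.
\]
In particular $|W_{kj}|\le Ce^{-c|j-k|}$. With $R=1/P$, Parseval's identity
gives
\[
B_{kj}=\sum_{p\ge0}W_{kp}[R]_{pj}-n^{-1}[R']_{kj}.
\]
Now (\ref{B1}) follows from (\ref{g1}). By (\ref{g2}) and dominated convergence,
\begin{equation}\label{conv}
B_{k,k+l}\to\sum_{r\in\mathbb{Z}}w_rR_{l-r},\qquad
w_r=\tfrac12\sign(r)\,V'_r .
\end{equation}
Substitute $V'(2\cos\theta)=V'_0+2\sum_{r\ge1}V'_r\cos r\theta$ in (\ref{P}),
and use the identity
\[
\frac1{2\pi}\int_{-\pi}^\pi\frac{\cos r\theta-\cos ry}{\cos\theta-\cos y}\,dy
=\frac{\sin r\theta}{\sin\theta}.
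\]
This yields
\begin{equation}\label{fact}
\sum_{r\in\mathbb{Z}}w_re^{ir\theta}=i\sum_{r\ge1}V'_r\sin r\theta
=i\sin\theta\,P(2\cos\theta).
\end{equation}
Hence the limit in (\ref{conv}) is the $l$th Fourier coefficient of
$i\sin\theta$, which is (\ref{B2}). \hfill$\square$

\medskip
\noindent{\it Proof of Lemma \ref{l:3}.}
(i) Let $t_n\to t$. By F3, $\K_n(\cdot,t_n)\to\K(\cdot-t)$ locally uniformly,
and
\[
\|\K_n(\cdot,t_n)\|^2=\K_n(t_n,t_n)\to1=\|\K\|^2 .
\]
So the convergence also holds in $L_2(\R)$, and
$g_n(t_n)=(g_n,\K_n(\cdot,t_n))\to(g*\K)(t)$. Thus $g_n$ converges locally
uniformly to $g*\K\in PW$, and this limit must coincide with the weak limit $g$.

(ii) The function $\K(\cdot-a)$ changes sign at $a\pm1$. Hence $\K_n(\cdot,a)$
has zeros $t_n^\pm\to a\pm1$. These are zeros of its polynomial factor, so
\[
h_n(t)=\frac{\K_n(t,a)}{(t-t_n^-)(t_n^+-t)}
\]
belongs to $E_n$. Clearly $h_n(t)\to h(t-a)$ for $t\ne a\pm1$. Let $\Gamma$ be
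the $\frac1{16}$-neighborhood of $\{a-1,a+1\}$, a set of measure $\frac14$. For
large $n$,
\[
|h_n(t)|\le\frac{C|\K_n(t,a)|}{1+t^2}\quad(t\notin\Gamma),\qquad
h_n(t)^2\le\K_n(t,t)\|h_n\|^2\le2\|h_n\|^2\quad(t\in\Gamma).
\]
Therefore $\|h_n\|^2\le C+\frac12\|h_n\|^2$, so $h_n$ is bounded in $L_2(\R)$.
It follows that $h_n\to h(\cdot-a)$ weakly, and then locally uniformly by (i).
For large $T$, the bound outside $\Gamma$ and the Schwarz inequality give
\[
\int_{|t|>T}(1+|t|^{1/2})|h_n(t)|\,dt\le C/T .
\]
This proves the convergence in the weighted space. \hfill$\square$

\end{document}
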